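\documentclass[12pt,pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The continuous limit of the dynamics of a random chain with rigid constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work the continuous limit of the Brownian dynamics of $N$ beads joined by rigid links is derived rigorously in any dimension $d\ge2$. For open chains, and for rings with $N$ odd, the probability of a trajectory is shown to behave as $e^{-N{\cal A}}$, whatever the initial conformation and the temperature. The action ${\cal A}$ is obtained in closed form. It contains the kinetic term of the generalized nonlinear sigma model of Ferrari, Paturej and Vilgis, but the functional delta function of that model is replaced by an entropic tension. The sigma model action and the Rouse action are its limits at short times and at small extensions. For open chains the generating functional of the fluctuations around a relaxing background is computed with an error $O(N^{-1/2})$, uniformly in time. The longest relaxation time is shown to equal the Rouse time with the same accuracy.
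\end{abstract}
\maketitle

\section{Introduction}

This work concerns the thermal motion of $N$ beads, joined by links of fixed length $a$ and immersed in a viscous medium, in the limit $N\to\infty$ at fixed $L=Na$. The statics of such a chain is elementary, because the links are independent. Its dynamics, studied since Ref.~\cite{EG}, is not. The reaction forces couple each bead to all the others, and they grow without bound with $N$ when the chain is straight. The Rouse model \cite{rouse} avoids the difficulty by replacing the links with Gaussian springs, at the price of infinite extensibility.

Ferrari, Paturej and Vilgis \cite{FPV} wrote the transition probability of the chain as a path integral and took the continuous limit in the integrand. They obtained the generalized nonlinear sigma model (GNLSM), in which a kinetic action is supplemented by the constraint $|\mathbf R'|=1$. They computed its generating functional for a planar ring in the Gaussian approximation around static backgrounds, and related it to the Rouse model by a heuristic interpolation. The GNLSM was later extended to higher dimensions \cite{higher}, connected with Langevin equations \cite{FP,FPy} and expanded beyond the Gaussian order \cite{F11}. In all these works the continuous limit is formal, and there is no estimate of the error with respect to the discrete chain.

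Another tradition starts from the stochastic equations of the discrete chain \cite{fixman,hinch,morse,MCH}. Approximate calculations indicate that its slow modes are those of Rouse \cite{FK}. The retraction of a straight chain has been simulated and explained in terms of a quasi-static tension \cite{GH,dim}, and it is customary to model portions of the chain by springs obeying the equilibrium force law of Kuhn and Gr\"un \cite{KG}. Local equilibrium is an assumption in such descriptions. It has been proved for Ginzburg--Landau models, for which the hydrodynamic limit \cite{GPV,GOVW}, the large deviations \cite{DV,FN,BBP} and the nonequilibrium fluctuations \cite{CY} are known. Those models have local forces and a constant mobility. We know of no corresponding theorem for rigid links, whose mobility is degenerate, nonlocal and dependent on the conformation.

Here the limit is taken in the probability itself. The main result is that the weight of a trajectory $r(t,s)$ is $e^{-N{\cal A}[r]}$ in the sense of large deviations, where in suitable units
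\[
{\cal A}[r]=\frac14\int dt\int_0^1ds\,
\bigl|\dot r-\partial_s\nabla W(r')\bigr|^2
\]
and $W$ is the free energy per link at given extension. The initial conformation is arbitrary and may be fully stretched. The formula corrects the GNLSM, since every trajectory with $|r'|=1$ has infinite action. We also replace the semiclassical approximation by a formula for the generating functional with a controlled error.

The observation behind the proofs is that the gradient of any function on the constraint manifold is the discrete derivative of a tension field. The dissipation is the squared $H^1$ norm of this field, so that the tension varies slowly along the chain. The reaction forces never have to be computed. The other ingredients are borrowed: superexponential estimates \cite{DV}, comparison in a quadratic distance \cite{GOVW}, the control representation \cite{BD,BBP}, the relative entropy method \cite{yau} in the sharp form of Ref.~\cite{JM}, and Stein kernels \cite{LNP}.

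The plan of the paper is the following. Section~\ref{sec:disc} defines the discrete chain and its tension. Section~\ref{sec:class} treats the classical equation of the continuous chain. The action is derived in Section~\ref{sec:ldp} and the generating functional in Section~\ref{sec:gen}. Their physical content is discussed in Section~\ref{sec:phys}, and the Rouse model is recovered in Section~\ref{sec:rouse}. Section~\ref{sec:concl} lists the results and the open problems. The Appendices contain the technical estimates and the changes needed for rings.

\section{The discrete chain in a thermal bath}\label{sec:disc}

Lengths are measured in units of $L$ and times in units of $L^2/D$, where $D$ is the diffusion constant of a free bead. We write the formulas for an open chain with free ends. The letter $C$ denotes constants independent of $N$.

A conformation $x=(x_1,\dots,x_N)$, $x_j\in\R^d$, is identified with the step function equal to $x_j$ on $((j-1)/N,j/N]$. These functions form a subspace $H_N$ of $H=L^2([0,1];\R^d)$, with $\ip xy=N^{-1}\sum_jx_j\cdot y_j$. The same bracket is used for bond fields $q=(q_1,\dots,q_{N-1})$, which are always completed by $q_0=q_N=0$. The operators
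\[
(\partial x)_j=N(x_{j+1}-x_j),\qquad(\partial^*q)_j=N(q_{j-1}-q_j)
\]
are adjoint to each other. The Schwarz inequality gives
\begin{equation}
|q_i-q_j|\le\sqrt{|i-j|/N}\,\|\partial^*q\|,\qquad
\|q\|\le\max_j|q_j|\le\|\partial^*q\|.\label{holder}
\end{equation}

The constraints say that $u_j=(\partial x)_j$ is a unit vector. A conformation is thus given by its center of mass $c$ and a point $u$ of $\Omega=(S^{d-1})^{N-1}$. Let $\sigma$ be the uniform probability on the sphere, $d\mu=\prod_jd\sigma(u_j)$ and $\Pi_j=1-u_j\otimes u_j$. We write $\nabla_j$ for the gradient on the $j$-th sphere. The gradient on the constraint manifold in the metric of $H_N$ is $\nabla$, and $P$ is the orthogonal projector on its tangent space.

In these units the path integral of Ref.~\cite{FPV} has the action $\frac N4\int\|\dot x\|^2dt$, and the equilibrium distribution given there is $dc\,d\mu$. A product of delta functions over all times needs a definition. We adopt the unique diffusion which has this kinetic metric and obeys detailed balance with respect to this distribution. Its generator ${\cal L}$ is determined by
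\begin{equation}
-\int f{\cal L}g\,dc\,d\mu=\int\Gamma(f,g)\,dc\,d\mu,\qquad
\Gamma(f,g)=\frac1N\ip{\nabla f}{\nabla g},\label{gen}
\end{equation}
and we put $\Gamma(f)=\Gamma(f,f)$. This is the standard Brownian dynamics of infinitely stiff links \cite{morse,MCH}. Its It\^o equation is
\begin{equation}
dX=b(X)\,dt+\sqrt{2/N}\,P\,dB,\qquad b={\cal L}x,\label{sde}
\end{equation}
with $B$ a standard Brownian motion in $H_N$. Translations are tangent to the manifold and orthogonal to the changes of shape. Hence $c$ is a Brownian motion with generator $\Delta/N$, independent of $u$.

We now introduce the tension. If $f$ depends only on $u$, then $\nabla f$ is orthogonal to translations. There is therefore a unique bond field $q[f]$ such that $\nabla f=N\partial^*q[f]$. For every tangent vector $v$ we have
$\sum_j\nabla_jf\cdot(\partial v)_j=\ip{\nabla f}v=\sum_jq_j[f]\cdot(\partial v)_j$. It follows that
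\begin{equation}
\Pi_jq_j[f]=\nabla_jf,\qquad
\Gamma(f)=N\|\partial^*q[f]\|^2\ge\sum_j|\nabla_jf|^2 .\label{tension}
\end{equation}
Given a smooth positive probability density $\rho$ with respect to $\mu$, we write $q=q[\log\rho]$ and define the dissipation
\[
{\cal I}(\rho)=\int\|\partial^*q\|^2\rho\,d\mu .
\]
For any vector field $\xi=(\xi_j)$ tangent to $\Omega$, an integration by parts gives
\begin{equation}
\int\Bigl(\dv\xi+\sum_jq_j\cdot\xi_j\Bigr)\rho\,d\mu=0.\label{ibp}
\end{equation}

Two further facts are proved in Appendix~\ref{app:a}. First, for any initial conformation, the density of $u(t)$ satisfies
\begin{equation}
\rho_t\le(2+1/t)^{CN}.\label{heat}
\end{equation}
Second, let the initial centers of mass be bounded and fix a final time $t_f$. For every $A>0$ there is a compact set ${\cal K}_A\subset C([0,t_f];H)$ such that, for all $N$,
\begin{equation}
\Prob(X\notin{\cal K}_A)\le e^{-AN}.\label{tight}
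\end{equation}

\section{The classical solutions of the continuous chain}\label{sec:class}

A link under a tension $\theta\in\R^d$ has the distribution
\[
d\nu_\theta=e^{\theta\cdot u-\Lambda(\theta)}d\sigma,\qquad
\Lambda(\theta)=\log\int e^{\theta\cdot u}d\sigma .
\]
Its mean is $m(\theta)=\nabla\Lambda(\theta)$. Its covariance $\chi(\theta)$ is the Hessian of $\Lambda$ and satisfies $0<\chi\le1$. The vector $m(\theta)$ is parallel to $\theta$. Its length is $I_1(|\theta|)/I_0(|\theta|)$ for $d=2$ and $\coth|\theta|-1/|\theta|$ for $d=3$. The free energies of a link and of a curve $y$ are
\[
W(z)=\sup_\theta\,[\theta\cdot z-\Lambda(\theta)],\qquad
F(y)=\int_0^1W(y')\,ds .
\]
The function $W$ is finite exactly for $|z|<1$, where $\nabla W$ is the inverse of $m$. We put $F=\infty$ on curves which are not Lipschitz. Then $F$ is convex and lower semicontinuous on $H$, and the closure of its domain is the set of curves with $|y'|\le1$.

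A pair $(y,h)$ will be called admissible if $h\in H^1$, $h(0)=h(1)=0$ and $y'=m(h)$. By convexity, $-h'$ is then a subgradient of $F$ at $y$. Given $f\in H$, minimize $\int[\Lambda(h)+\frac12|h'+f|^2]ds$ over $h\in H^1_0$. The Euler--Lagrange equation says that $y=h'+f$ and $h$ form an admissible pair, and $y-h'=f$. By Minty's criterion, the map $y\mapsto-h'$ is maximal monotone. It therefore coincides with the subdifferential of $F$.

Consider now the equation of motion in a force field $v\in L^2([0,t_f];H)$:
\begin{equation}
\dot r=h'+v,\qquad(r(t),h(t))\ \text{admissible for a.e. }t,\qquad r(0)=r_0,
\label{pde}
\end{equation}
where $|r_0'|\le1$. The theory of evolution equations governed by a subdifferential (Ref.~\cite{brezis}, Chapter III) provides three facts.
\begin{enumerate}
\item Eq.~(\ref{pde}) has a unique solution $r\in C([0,t_f];H)$ which is locally absolutely continuous on $(0,t_f]$.
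\item A continuous path starting at $r_0$ is this solution if and only if
\begin{equation}
\tfrac12\|r(t_2)-y\|^2-\tfrac12\|r(t_1)-y\|^2\le
\int_{t_1}^{t_2}\ip{v+h'}{r-y}\,dt\label{evi}
\end{equation}
for all $t_1<t_2$ and all time-independent admissible pairs $(y,h)$.
\item If $F(r_0)<\infty$, then $\dot r$ is square integrable and $F(r(t))$ is absolutely continuous, with derivative $-\ip{h'}{\dot r}$.
\end{enumerate}
The solutions with $v=0$ will be called classical. If $r$ solves Eq.~(\ref{pde}) for some $v$, we define
\begin{equation}
{\cal A}[r]=\frac14\int_0^{t_f}\|v\|^2dt
=\frac14\int_0^{t_f}dt\int_0^1ds\,\bigl|\dot r-\partial_s\nabla W(r')\bigr|^2 .
\label{action}
\end{equation}
Otherwise ${\cal A}[r]=\infty$. Eq.~(\ref{evi}) is preserved when $r$ converges uniformly and $v$ weakly, so ${\cal A}$ is lower semicontinuous.

\section{The probability distribution in the continuous limit}\label{sec:ldp}

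Let the chain start from any sequence of conformations converging in $H$ to a curve $r_0$. We prove in this Section that, for every Borel set $E\subset C([0,t_f];H)$ with interior $E^\circ$ and closure $\bar E$,
\begin{equation}
-\inf_{E^\circ}{\cal A}\le\liminf_{N\to\infty}\frac{\log\Prob(X\in E)}N
\le\limsup_{N\to\infty}\frac{\log\Prob(X\in E)}N\le-\inf_{\bar E}{\cal A}.
\label{ldp}
\end{equation}
The same holds for rings with $N$ odd, with $r$ and $h$ periodic in $s$; see Appendix~\ref{app:c}.

The strategy is to derive Eq.~(\ref{evi}) for a discrete chain driven by an arbitrary force. Fix an admissible pair $(y,h)$ and a smooth function $g(s)$. Let $y^N,h^N,g^N$ be their values at the points $j/N$, so that $\partial^*h^N\to-h'$ in $H$. The quantities
\[
V_N={\cal L}\bigl(\tfrac12\|x-y^N\|^2\bigr)+\ip{h^N}{u-\partial y^N},\qquad
U_N=\|g^N-Pg^N\|
\]
depend only on $u$. By Eq.~(\ref{gen}),
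\begin{equation}
\int V_N\rho\,d\mu=\frac dN-\int\ip{q-h^N}{u-\partial y^N}\rho\,d\mu .\label{vmean}
\end{equation}
By Eq.~(\ref{holder}) this is at most $C(1+\sqrt{{\cal I}(\rho)})$, while $U_N\le C$. In Appendix~\ref{app:b} it is shown that, if ${\cal I}(\rho_N)$ is bounded, then
\begin{equation}
\limsup_{N\to\infty}\int V_N\rho_N\,d\mu\le0,\qquad
\lim_{N\to\infty}\int U_N\rho_N\,d\mu=0 .\label{local}
\end{equation}
Consequently, for each $A>0$, the number
$\ell_N(A)=\sup_\rho[A\int V_N\rho\,d\mu-{\cal I}(\rho)/4]$ has a nonpositive upper limit.

Since $\int\Gamma(\sqrt\rho)d\mu=N{\cal I}(\rho)/4$, the top eigenvalue of ${\cal L}+NAV_N$ is $N\ell_N(A)$. For $0<t_1<t_2$ and $\eta>0$, Eq.~(\ref{heat}) and the Feynman--Kac formula give
\[
\Prob\Bigl(\int_{t_1}^{t_2}V_Ndt>\eta\Bigr)\le
(2+1/t_1)^{CN}e^{-NA\eta+N(t_2-t_1)\ell_N(A)} .
\]
As $A$ is arbitrary,
\begin{equation}
\lim_{N\to\infty}\frac1N\log\Prob\Bigl(\int_{t_1}^{t_2}V_Ndt>\eta\Bigr)=-\infty .
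\label{super}
\end{equation}
The same argument applies to $U_N$.

We now add to Eq.~(\ref{sde}) a drift $Pv^N$ and call the solution $X^v$. The force $v^N(t)\in H_N$ is random and adapted, with $\int\|v^N\|^2dt\le K$. By Girsanov's theorem, the law of $X^v$ has relative entropy at most $NK/4$ with respect to that of $X$. The entropy inequality yields
\begin{equation}
\Prob(X^v\in E)\le\frac{NK/4+\log2}{\log[1+1/\Prob(X\in E)]}.\label{entineq}
\end{equation}
By Eq.~(\ref{tight}), the laws of $X^v$ are thus tight. By Eq.~(\ref{super}), the positive parts of $\int_{t_1}^{t_2}V_Ndt$ and $\int_{t_1}^{t_2}U_Ndt$, evaluated on $X^v$, vanish in probability.

Balls of $L^2$ are weakly compact and metrizable. Along a subsequence, $(X^v,v^N)$ therefore converges in law to a pair $(r,v)$, the second component being taken in the weak topology. The projected force $Pv^N$ has the same limit $v$, because
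$|\ip{v^N-Pv^N}{g^N}|\le\|v^N\|U_N$ for every smooth $g$. It\^o's formula reads
\[
\Bigl[\tfrac12\|X^v-y^N\|^2\Bigr]_{t_1}^{t_2}=
\int_{t_1}^{t_2}\bigl(V_N+\ip{Pv^N-\partial^*h^N}{X^v-y^N}\bigr)dt+{\cal M}_N .
\]
The martingale term ${\cal M}_N$ has quadratic variation at most $(2/N)\int\|X^v-y^N\|^2dt$, so it vanishes in probability. In the limit we obtain Eq.~(\ref{evi}) almost surely, for all rational $0<t_1<t_2$ and a countable dense set of admissible pairs. By continuity it holds for all times and pairs. Hence $r$ is the solution of Eq.~(\ref{pde}) with force $v$.

To conclude, let ${\cal O}$ be a bounded continuous functional of the trajectory. The formula of Bou\'e and Dupuis \cite{BD} states that
\begin{equation}
-\frac1N\log\E\,e^{-N{\cal O}(X)}=
\inf_{v^N}\E\Bigl[\frac14\int_0^{t_f}\|v^N\|^2dt+{\cal O}(X^v)\Bigr],\label{bd}
\end{equation}
where the infimum runs over all adapted forces. Nearly optimal forces satisfy $\E\int\|v^N\|^2dt\le C$. Switching them off when the integral reaches $K$ increases the expectation by at most $C/K$. The convergence just proved and Fatou's lemma show, after letting $K\to\infty$, that the lower limit of Eq.~(\ref{bd}) is at least $\inf({\cal A}+{\cal O})$.

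Conversely, let $r$ have finite action, and take for $v^N$ the projection on $H_N$ of its force. By uniqueness, $X^v\to r$ in probability. The upper limit of Eq.~(\ref{bd}) is therefore at most ${\cal A}[r]+{\cal O}(r)$. We have obtained
\begin{equation}
\lim_{N\to\infty}-\frac1N\log\E\,e^{-N{\cal O}(X)}=\inf({\cal A}+{\cal O}).
\label{laplace}
\end{equation}
By Bryc's theorem (Ref.~\cite{DZ}, Theorem 4.4.2), Eqs.~(\ref{tight}) and (\ref{laplace}) imply the bounds (\ref{ldp}) with the rate $\sup_{\cal O}[\inf({\cal A}+{\cal O})-{\cal O}(r)]$, which has compact level sets. This rate equals ${\cal A}[r]$, since ${\cal A}$ is nonnegative and lower semicontinuous. Eq.~(\ref{ldp}) is proved.

\section{The generating functional around a relaxing background}\label{sec:gen}

We turn to the fluctuations of order $N^{-1/2}$ of an open chain. Initially the links are independent, with distributions $\nu_{h_j(0)}$, and the center of mass is given. This is the state of a chain which has been kept in equilibrium under external forces proportional to $\partial^*h(0)$ and is released at $t=0$. We assume only that $\|\partial^*h(0)\|\le K$. In this Section the constants depend only on $d$ and $K$.

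The background $r(t)\in H_N$ has the same initial center of mass and solves the discrete classical equation
\begin{equation}
\dot r=-\partial^*h,\qquad(\partial r)_j=m(h_j).\label{back}
\end{equation}
We abbreviate $m_j=m(h_j)$ and $\chi_j=\chi(h_j)$. Then $\chi\dot h=-\partial\partial^*h$, so that
$\frac d{dt}\frac12\|\partial^*h\|^2=-\ip{\chi\dot h}{\dot h}$. By Eq.~(\ref{holder}) the solution exists for all times, and
\begin{equation}
|h_j(t)|\le K,\qquad\chi_j\ge1/C,\qquad\int_0^\infty\|\dot h\|^2dt\le C.\label{hbound}
\end{equation}

Put $Y=\sqrt N(X-r)$. For a continuous source $J(t)\in H_N$ define
\[
\Psi_N[J]=\E\exp\Bigl(i\int_0^{t_f}\ip JY dt\Bigr),\qquad
|J|_1=\int_0^{t_f}\|J\|dt .
\]
Let $\phi$ solve the linear equation
\begin{equation}
-\dot\phi+\partial^*\chi^{-1}\partial\phi=J,\qquad\phi(t_f)=0,\label{phi}
\end{equation}
and let $\Phi$ be the bond field such that $\partial^*\Phi$ equals $\phi$ minus its mean. We shall show that, for all $N$ and $t_f$,
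\begin{equation}
\Bigl|\Psi_N[J]-\exp\Bigl(-\int_0^{t_f}\|\phi\|^2dt-\tfrac12\ip\Phi{\chi\Phi}_{t=0}\Bigr)\Bigr|
\le\frac{C(|J|_1+|J|_1^3)}{\sqrt N}.\label{genfun}
\end{equation}
The exponential is the generating functional of the Gaussian process
\begin{equation}
dZ=-\partial^*\chi^{-1}\partial Z\,dt+\sqrt2\,dB\label{ou}
\end{equation}
whose initial mean and covariance are those of $Y$.

The derivation rests on an integration by parts adapted to $\nu_\theta$. For $e\in\R^d$, the equation $\Delta f+\theta\cdot\nabla f=-e\cdot(u-m(\theta))$ on the unit sphere is solvable, because its right hand side has zero $\nu_\theta$-mean. Write the gradient of the solution as ${\sf T}(\theta,u)e$. The matrix ${\sf T}$ is smooth, hence bounded for $|\theta|\le K$. Multiplying the equation by $u$ and integrating gives $\int{\sf T}\,d\nu_\theta=\chi(\theta)$.

Let $\rho$ be the density of $u(t)$, and put $p=q-h$ and ${\sf T}_j={\sf T}(h_j,u_j)$. Take a deterministic bond field $\alpha$ and a smooth function $f(u)$. Eq.~(\ref{ibp}) with $\xi_j=f\,{\sf T}_j\alpha_j$ becomes
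\begin{equation}
\int f\ip\alpha{u-m}\rho\,d\mu=\int\ip{{\sf T}\alpha}{fp+q[f]}\rho\,d\mu .\label{stein}
\end{equation}

We also need to control the field $w=({\sf T}-\chi)\alpha$. Its partial sums $\hat w_i=N^{-1}\sum_{j<i}w_j$ satisfy $\ip wp=\ip{\hat w}{\partial^*p}$ for every bond field $p$. Let $\psi$ be the density of $\prod_j\nu_{h_j(t)}$ and ${\cal H}=\int\rho\log(\rho/\psi)d\mu$. Under $\psi$ the $w_j$ are independent, centered and bounded by $C|\alpha_j|$. Hoeffding's inequality for each $\hat w_i$, followed by Jensen's inequality in $i$, gives
$\int\exp[N\|\hat w\|^2/(C\|\alpha\|^2)]\psi\,d\mu\le2$. The inequality $\int f\rho\,d\mu\le{\cal H}+\log\int e^f\psi\,d\mu$ then yields
\begin{equation}
N\int\|\hat w\|^2\rho\,d\mu\le C\|\alpha\|^2(1+{\cal H}).\label{conc}
\end{equation}

Let us first bound ${\cal H}$. We have $\nabla\log\psi=NP\partial^*h$, and $\partial^*q$ is tangent to the manifold. Thus
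\[
\dot{\cal H}=-N\int\bigl(\ip{\partial^*q}{\partial^*p}+\ip{\dot h}{u-m}\bigr)\rho\,d\mu .
\]
We insert $\ip{\partial^*h}{\partial^*p}=-\ip{\chi\dot h}p$ and apply Eq.~(\ref{stein}) with $f=1$ and $\alpha=\dot h$. Together with Eq.~(\ref{conc}), this gives
\begin{align*}
\dot{\cal H}&=-N\int\bigl(\|\partial^*p\|^2+\ip{\hat w}{\partial^*p}\bigr)\rho\,d\mu\\
&\le-\frac N2\int\|\partial^*p\|^2\rho\,d\mu+C\|\dot h\|^2(1+{\cal H}).
\end{align*}
Since ${\cal H}(0)=0$, Gronwall's lemma and Eq.~(\ref{hbound}) imply
\begin{equation}
\sup_t{\cal H}\le C,\qquad N\int_0^\infty dt\int\|\partial^*p\|^2\rho\,d\mu\le C.\label{entropy}
\end{equation}
The relative entropy of the whole chain thus stays bounded as $N\to\infty$.

Next we switch on the source. Its mean along the chain couples only to the independent Brownian motion $c$, whose contribution to Eq.~(\ref{genfun}) is exact. We may therefore take $J$ and $\phi$ of zero mean. Put $\alpha=\chi^{-1}\partial\phi$. Multiplying Eq.~(\ref{phi}) by $\phi$ and using Eq.~(\ref{holder}), we find
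\begin{equation}
\max_j|\Phi_j|\le\|\phi\|\le|J|_1,\qquad\|\phi\|\le\|\alpha\|,\qquad
\int_0^{t_f}\|\alpha\|^2dt\le C|J|_1^2.\label{energy}
\end{equation}

Let $G(t,u)$ be the expectation of $\exp(i\int_0^t\ip JY dt')$ conditioned on $u(t)=u$. Then $|G|\le1$ and $\partial_t(G\rho)=({\cal L}+i\ip JY)(G\rho)$. The imaginary potential drops out of the derivative of $\int|G|^2\rho\,d\mu$, which equals $-2\int\Gamma(\bar G,G)\rho\,d\mu$. Hence $2N\int dt\int\|\partial^*q[G]\|^2\rho\,d\mu\le1$. By Eq.~(\ref{entropy}), the field $k=Gp+q[G]$ satisfies
\begin{equation}
N\int_0^{t_f}dt\int\|\partial^*k\|^2\rho\,d\mu\le C.\label{kbound}
\end{equation}
For complex fields, brackets are bilinear and norms Hermitian.

Consider $z(t)=\int e_\phi G\rho\,d\mu$, where $e_\phi=\exp(i\ip\phi Y)$. Its final value is $\Psi_N[J]$. Eqs.~(\ref{gen}), (\ref{back}) and (\ref{phi}) give
\[
\dot z=i\sqrt N\int e_\phi\bigl(G\ip\alpha{u-m}-\ip{\chi\alpha}k\bigr)\rho\,d\mu .
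\]
We apply Eq.~(\ref{stein}) with $f=e_\phi G$, noting that $\nabla_je_\phi=iN^{-1/2}e_\phi\Pi_j\Phi_j$ and $\ip{\chi\alpha}\Phi=\|\phi\|^2$. The result is the exact identity
\[
\dot z+\|\phi\|^2z=\int e_\phi\ip w{i\sqrt Nk-G\Phi}\rho\,d\mu,\qquad w=({\sf T}-\chi)\alpha .
\]
By Eqs.~(\ref{conc}) and (\ref{entropy}), the modulus of the right hand side is at most
\[
\frac{C\|\alpha\|}{\sqrt N}\Bigl[\Bigl(N\int\|\partial^*k\|^2\rho\,d\mu\Bigr)^{1/2}+\|\phi\|\Bigr].
\]
By Eqs.~(\ref{energy}) and (\ref{kbound}), the time integral of this expression does not exceed $CN^{-1/2}(|J|_1+|J|_1^2)$.

Finally, $z(0)$ is the product of the averages of $\exp[iN^{-1/2}\Phi_j\cdot(u_j-m_j)]$. Each factor has modulus at most one and differs from $\exp(-\Phi_j\cdot\chi_j\Phi_j/2N)$ by at most $CN^{-3/2}|\Phi_j|^3$. Summing these errors and integrating the equation for $z$, we obtain Eq.~(\ref{genfun}).

\section{Physical meaning of the results}\label{sec:phys}

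Eq.~(\ref{ldp}) determines the exponential order of the transition probability considered in Ref.~\cite{FPV}. The rate for passing from $r_0$ to $r_f$ is the minimum of ${\cal A}$ over the trajectories with $r(t_f)=r_f$. The action vanishes only on the classical solution, so the chain follows that solution with probability tending to one. The equilibrium force law $h=\nabla W(r')$ is thereby derived from the dynamics, even for a chain which starts perfectly straight.

For the comparison with the GNLSM, let $F(r_0)$ and ${\cal A}[r]$ be finite. Expanding the square in Eq.~(\ref{action}) gives
\begin{equation}
{\cal A}[r]=\frac14\int_0^{t_f}\|\dot r\|^2dt
+\frac14\int_0^{t_f}\|\partial_s\nabla W(r')\|^2dt
+\frac{F(r(t_f))-F(r_0)}2 .\label{split}
\end{equation}
The first term, multiplied by $N$, is the action of the GNLSM. If a given trajectory is traversed in a time $t_f\to0$, the three terms scale as $1/t_f$, $t_f$ and $1$. The GNLSM action is thus the leading term at short times.

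The constraint of the GNLSM, instead, does not survive. The links can zigzag on scales which disappear in the limit, so only $|r'|\le1$ is inherited. A trajectory with $|r'|=1$ on a set of positive measure in $(t,s)$ has infinite action.

As an example, take the circle $r=(\gamma/2\pi)(\cos2\pi s,\sin2\pi s)$, and let $\vartheta(\gamma)$ be the tension which produces the extension $\gamma$. The classical equation reduces to
\[
\dot\gamma=-4\pi^2\vartheta(\gamma),
\]
so the ring shrinks. Keeping it at rest costs ${\cal A}=\pi^2t_f\vartheta(\gamma)^2$. This cost diverges as $\gamma\to1$, which is the static circular background used in Ref.~\cite{FPV}.

Temperature and viscosity enter only through the unit of time $L^2/D$. The parameter which controls the semiclassical expansion is $1/N$. The asymmetry between tangent and normal fluctuations noted in Ref.~\cite{FPV} is present in Eq.~(\ref{ou}). At extension $\gamma$, the stiffness $\chi^{-1}$ equals $\vartheta'(\gamma)$ along the background and $\vartheta(\gamma)/\gamma$ across it.

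In Ref.~\cite{FPV} the product of the mobility and the mass of a bead is kept fixed, so that $D$ is proportional to $N$. A fixed physical time then corresponds to $t\propto N$ in our units. This limit can also be computed. A classical solution satisfies
\[
\frac d{dt}\tfrac12\|r-c\|^2=-\ip h{r'}\le-\|r'\|^2\le-\|r-c\|^2,
\]
so that $\|r(t)-c\|\le e^{-t}$. Conformations are relatively compact up to translations. Eq.~(\ref{ldp}) therefore shows that the probability of $\|X(t_f)-c(t_f)\|>2e^{-t_f}$ vanishes uniformly in the initial conformation. We apply this to the last time interval of length $t_f$, with $t_f$ arbitrarily large. In that scaling the chain has thus collapsed to a point at every positive time, and the point diffuses with constant $D/N$.

\section{Equilibrium fluctuations and the Rouse model}\label{sec:rouse}

For small extensions, $\nabla W(z)=d\,z+O(|z|^3)$. The quadratic part of Eq.~(\ref{action}) is then $\frac14\int\|\dot r-d\,r''\|^2dt$, which is the Rouse action. Eq.~(\ref{action}) thus provides the interpolation between the two models which was sought in Ref.~\cite{FPV}, with no adjustable parameter.

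The connection also holds for the fluctuations. For $h=0$ the links are in equilibrium and $\chi=1/d$. Eq.~(\ref{ou}) is then the Rouse chain with spring constant $d\,k_BT/a^2$, and Eq.~(\ref{genfun}) says that the two generating functionals differ by $O(N^{-1/2})$.

This does not yet exclude a slower mode of the rigid chain, invisible to linear sources. Let $t_N$ be the inverse of the lowest nonzero eigenvalue of $-{\cal L}$ on all functions of $u$. Let $\lambda_N=4N^2\sin^2(\pi/2N)$ be the lowest eigenvalue of $\partial\partial^*$. We show that
\begin{equation}
\frac1{d\lambda_N}\le t_N\le\frac1{d\lambda_N}+\frac C{\sqrt N}.\label{gap}
\end{equation}
For the lower bound take $f=\ip eu$, with $e$ a lowest eigenvector of $\partial\partial^*$. The variance of $f$ is $\|e\|^2/(dN)$, while $\Gamma(f)\le\lambda_N\|e\|^2/N$.

For the upper bound, let $\hat w$ denote the partial sums of the independent centered matrices $w_j=\Pi_j-(d-1)/d$. As before, Hoeffding's inequality gives $\int e^{\sqrt N\|\hat w\|}d\mu\le C$. For $q=q[f]$, Eq.~(\ref{holder}) implies $\|\partial^*(q\otimes q)\|\le2\|\partial^*q\|^2$. A summation by parts then gives
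\begin{equation}
\sum_j|\nabla_jf|^2=N\ip q{\Pi q}\le
\Bigl(\frac{d-1}{d\lambda_N}+2\|\hat w\|\Bigr)\Gamma(f).\label{sharp}
\end{equation}

Let $f$ be a normalized eigenfunction with eigenvalue $1/t_N$. Solve $-\sum_j\Delta_jg=f$ on $\Omega$ and put $\eta^2=\sum_j|\nabla_jg|^2$. The spectral gap of a product of unit spheres is $d-1$, so $\int\eta^2d\mu\le1/(d-1)$. Applying the Schwarz inequality and Eq.~(\ref{sharp}) to $1=\int\sum_j\nabla_jf\cdot\nabla_jg\,d\mu$, we get
\[
t_N\le\frac1{d\lambda_N}+2\int\|\hat w\|\eta^2d\mu .
\]
By the entropy inequality, the last integral is at most $N^{-1/2}[\operatorname{Ent}_\mu(\eta^2)+C]$. A product of spheres satisfies a logarithmic Sobolev inequality with a constant independent of the number of factors, and its Ricci curvature is nonnegative \cite{BGL}. With Bochner's formula, these two facts give
\[
\operatorname{Ent}_\mu(\eta^2)\le C\int|\operatorname{Hess}g|^2d\mu\le C\int f^2d\mu=C.
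\]
This proves Eq.~(\ref{gap}). In physical units, the longest relaxation time is
\[
\frac{N^2a^2}{d\pi^2D}\,\bigl[1+O(N^{-1/2})\bigr],
\]
which is the Rouse time, including its numerical prefactor.

\section{Conclusions}\label{sec:concl}

The continuous limit proposed formally in Ref.~\cite{FPV} has been carried out here at the level of probabilities, in every dimension $d\ge2$. The results are the following.
\begin{enumerate}
\item The action of the continuous chain is given by Eq.~(\ref{action}), in the precise sense of Eq.~(\ref{ldp}). This holds for arbitrary initial conformations, for open chains and for rings with $N$ odd.
\item The action reduces to that of the GNLSM at short times and to that of Rouse at small extensions. The constraint $|r'|=1$ is replaced by an entropic tension.
\item For open chains, the generating functional around a time-dependent background is given by Eq.~(\ref{genfun}), with an error $O(N^{-1/2})$ uniform in time.
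\item The longest relaxation time of an open chain is the Rouse time, up to a relative error $O(N^{-1/2})$.
\end{enumerate}

Some questions remain open. Eq.~(\ref{ldp}) does not give the prefactor of the transition probability. Eqs.~(\ref{genfun}) and (\ref{gap}) have not been extended to rings, and rings with $N$ even have a singular configuration space which is not covered. All results refer to the dynamics (\ref{gen}). Prescriptions for the constraints which change the equilibrium distribution, such as that of Kramers \cite{morse}, would require a separate analysis. So would hydrodynamic and excluded volume interactions.

\appendix
\section{Proof of Eqs.~(\ref{heat}) and (\ref{tight})}\label{app:a}

We use Brendle's inequality \cite{brendle}, rescaled by a parameter $\epsilon>0$. Let $g$ be a smooth positive probability density on a closed $n$-dimensional submanifold of a Euclidean space, with mean curvature vector $\mathfrak h$. Then
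\begin{equation}
\int g\log g\le\epsilon\int g\bigl(|\nabla\log g|^2+|\mathfrak h|^2\bigr)
-n-\frac n2\log(4\pi\epsilon),\label{brendle}
\end{equation}
where gradient and area are the induced ones.

For $\Omega\subset\R^{d(N-1)}$ we have $n\le CN$ and $|\mathfrak h|^2\le CN$, and the area is at most $e^{CN}$. With Eq.~(\ref{tension}) we obtain
\begin{equation}
\int\rho\log\rho\,d\mu\le\epsilon\int\Gamma(\log\rho)\rho\,d\mu+\beta(\epsilon),
\qquad\beta(\epsilon)=CN\log(2+1/\epsilon).\label{lsi}
\end{equation}
This holds first for $\epsilon\le1$, and then for all $\epsilon$ after enlarging $C$. For a symmetric Markov semigroup, such a family of inequalities bounds the kernel at time $t$ by $\exp[(4/t)\int_0^{t/4}\beta(\epsilon)d\epsilon]$ (Ref.~\cite{davies}, Section 2.2). This gives Eq.~(\ref{heat}).

To prove Eq.~(\ref{tight}), suppose first that $u$ is stationary, and let $g\in H_N$ have zero mean. Write It\^o's formula for $\ip gX$ forward and backward in time and subtract, as in Ref.~\cite{LZ}. The drifts cancel by reversibility. The increment over a time $\delta$ is therefore half the difference of two martingale increments, each of quadratic variation at most $2\delta\|g\|^2/N$. The Schwarz inequality gives
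\[
\E\exp\ip g{X(t+\delta)-X(t)}\le e^{\delta\|g\|^2/N}.
\]
The independence of $c$ extends this to all $g\in H_N$.

We average over a Gaussian $g$ of covariance $N/(4\delta)$ and find
$\E\exp[N\|X(t+\delta)-X(t)\|^2/(8\delta)]\le2^{dN/2}$. For an arbitrary initial conformation and $t\ge\delta$, Eq.~(\ref{heat}) now gives
\[
\Prob\bigl(\|X(t+\delta)-X(t)\|>R\delta^{1/4}\bigr)\le
(2+1/\delta)^{CN}e^{-NR^2/(8\sqrt\delta)} .
\]
Sum this over $\delta=2^{-n}t_f$ and $t=l\delta$, with $n\ge1$ and $1\le l<2^n$. For $R$ large enough the sum is below $e^{-AN}$.

The missing intervals $(0,\delta]$ are unions of the intervals $(2^{-i-1}\delta,2^{-i}\delta]$, which have been included. By dyadic chaining, outside the exceptional event $X$ is H\"older continuous in time, with exponent $1/4$ and constant $CR$. Each $X(t)$ has total variation at most one in $s$, and bounded sets of such functions are relatively compact in $H$. The Arzel\`a--Ascoli theorem gives Eq.~(\ref{tight}).

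\section{Proof of Eq.~(\ref{local})}\label{app:b}

Divide the links into consecutive blocks of lengths between $\ell=\lfloor\sqrt N\rfloor$ and $2\ell$. Draw $u$ from $\rho_Nd\mu$. Independently, draw a block ${\cal B}$ with probability proportional to its length, and let $j$ be its first link. Define
\[
s_N=j/N,\qquad\pi_N=\frac1{|{\cal B}|}\sum_{i\in{\cal B}}\delta_{u_i},\qquad q_N^*=q_j .
\]
We write $\pi(f)$ for the integral of $f$ with respect to $\pi$. By Eq.~(\ref{holder}),
\begin{equation}
\E|q^*_N|^2\le{\cal I}(\rho_N),\qquad
\E\max_{i\in{\cal B}}|q_i-q_N^*|^2\le\frac{2\ell}N\,{\cal I}(\rho_N).\label{slow}
\end{equation}
Every subsequence therefore has a further subsequence along which $(s_N,\pi_N,q^*_N)$ converges in law to some $(s,\pi,q^*)$. Moreover, $q_N^*$ is uniformly integrable.

Let $\zeta$ be a smooth tangent vector field on the sphere. Let $f(s,\pi)$ be a smooth function of $s$ and of finitely many moments of $\pi$. For each block, apply Eq.~(\ref{ibp}) to the field
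\begin{equation}
\xi_i=|{\cal B}|^{-1}f(s_N,\pi_N)\,\zeta(u_i)\quad(i\in{\cal B}),\qquad
\xi_i=0\quad(i\notin{\cal B}).\label{field}
\end{equation}
The derivatives of $f$ contribute $O(1/\ell)$. Using Eq.~(\ref{slow}), we obtain in the limit
\[
\E\bigl[f(s,\pi)\bigl(\pi(\dv\zeta)+q^*\cdot\pi(\zeta)\bigr)\bigr]=0 .
\]
Put $\theta=\E(q^*\,|\,s,\pi)$. Almost surely, $\pi(\dv\zeta+\theta\cdot\zeta)=0$ for a countable set of fields dense in $C^1$, and hence for all fields. Replacing $\zeta$ by $e^{-\theta\cdot u}\zeta$ shows that the measure $e^{-\theta\cdot u}d\pi$ annihilates all divergences. As the sphere is connected, this measure is a multiple of $\sigma$. Thus $\pi=\nu_\theta$.

We now split Eq.~(\ref{vmean}) into blocks and use Eq.~(\ref{slow}) and the continuity of $h$ and $y'$. Along the subsequence,
\begin{align*}
\lim\int V_N\rho_Nd\mu&=-\E\bigl[(q^*-h(s))\cdot(m(\theta)-m(h(s)))\bigr]\\
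&=-\E\bigl[(\theta-h(s))\cdot(m(\theta)-m(h(s)))\bigr]\le0,
\end{align*}
because $m$ is the gradient of a convex function. This is the first part of Eq.~(\ref{local}).

For the second part we construct a tangent vector $v$ close to $g^N$. Let $g_{\cal B}$ and $\Pi_{\cal B}$ be the block averages of $\partial g^N$ and $\Pi_i$. For $0<\epsilon<1$ set
\begin{equation}
v_1=g_1^N,\qquad(\partial v)_i=\Pi_i(\Pi_{\cal B}+\epsilon)^{-1}g_{\cal B}\quad(i\in{\cal B}).
\label{vtan}
\end{equation}
The block average of $\partial v-\partial g^N$ is $-\epsilon(\Pi_{\cal B}+\epsilon)^{-1}g_{\cal B}$. Hence
\begin{equation}
U_N\le\max_i|v_i-g^N_i|\le\frac{C\ell}{N\epsilon}
+C\sum_{\cal B}\frac{|{\cal B}|}N\,\bigl\|\epsilon(\Pi_{\cal B}+\epsilon)^{-1}\bigr\|_{\rm op}.
\label{ubound}
\end{equation}
The average of the right hand side tends to $C\,\E\|\epsilon(\nu_\theta(\Pi)+\epsilon)^{-1}\|_{\rm op}$. The matrix $\nu_\theta(\Pi)$ is positive definite, so this quantity vanishes as $\epsilon\to0$ by dominated convergence.

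\section{Proof of Eq.~(\ref{ldp}) for ring-shaped chains}\label{app:c}

Let $N$ be odd and large. There are now $N$ links, the indices are cyclic, and $q[f]$ is fixed by requiring zero mean. Eq.~(\ref{holder}) remains true for such fields. Put $\Sigma=\sum_ju_j$ and $Q=\sum_j\Pi_j$. The space $\Omega$ is the subset $\Sigma=0$ of the product of spheres, and $d\mu\propto\delta(\Sigma)\prod_jd\sigma(u_j)$. The gradient of $f$ on $\Omega$ is the orthogonal projection of $q[f]$, so its squared norm is still at most $\Gamma(f)$.

In Section~\ref{sec:class} one takes $y$ and $h$ periodic. The minimization over $h$ remains coercive, because $\Lambda$ grows linearly. Section~\ref{sec:ldp}, with $g$ periodic, and the derivation of Eq.~(\ref{tight}) from Eq.~(\ref{heat}) are unchanged. Only Eqs.~(\ref{lsi}) and (\ref{local}) need new arguments.

A sum of an odd number of signs has modulus at least one. For a unit vector $e$ and $u\in\Omega$, it follows that
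\[
e\cdot Qe\ge\sum_j(1-|u_j\cdot e|)\ge1 .
\]
Since $Q$ is the Gram matrix of the gradients of the components of $\Sigma$, the manifold $\Omega$ is smooth. The density of $\mu$ with respect to its area is $(\det Q)^{-1/2}/(|S^{d-1}|^Np_N(0))$, where $p_N$ is the density of the sum of $N$ independent uniform unit vectors. The function $p_5$ is bounded, because its Fourier transform is integrable. Together with the local limit theorem this gives $N^{-d/2}/C\le p_N(0)\le C$. Moreover, $1\le\det Q\le N^d$, and the gradient of $\log\det Q$ is at most $C\sqrt N$.

The component of the mean curvature of $\Omega$ along each $u_j$ is at most $d-1$ in modulus. The remaining component is determined by the traces over $T\Omega$ of the Hessians of $e\cdot\Sigma$ on the product of spheres. These Hessians have norm at most one and total trace $-(d-1)e\cdot\Sigma=0$. Since the codimension is $d$ and $Q\ge1$, the remaining component is bounded. Thus $|\mathfrak h|^2\le CN$. Eq.~(\ref{brendle}), applied to the density of $\rho\,d\mu$ with respect to the area, gives Eq.~(\ref{lsi}) again.

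To prove Eq.~(\ref{local}), we first discard the nearly collinear conformations. Let $E_\delta$ be the event that $Q/N$ has an eigenvalue below $2\delta$. On $E_\delta$ one has $\sum_{j\le N-5}e\cdot\Pi_je\le4\delta N$ for some $e$ in a fixed $\delta$-net of the sphere. Under $\mu$, the first $N-5$ links have a density at most $CN^{d/2}$ with respect to independent ones. Chebyshev's inequality therefore gives
\[
\mu(E_\delta)\le C_\delta N^{d/2}e^{4N}
\Bigl(\int\exp\bigl[-(1-(u\cdot e)^2)/\delta\bigr]d\sigma\Bigr)^{N-5}.
\]
The integral vanishes as $\delta\to0$. By Eq.~(\ref{lsi}), the entropy of $\rho_N$ is at most $CN$. The entropy inequality, used as in Eq.~(\ref{entineq}), yields
\begin{equation}
\lim_{\delta\to0}\limsup_{N\to\infty}\int_{E_\delta}\rho_Nd\mu=0.\label{bad}
\end{equation}

Let $0\le\omega\le1$ be a smooth function of $Q/N$, equal to one outside $E_\delta$ and to zero unless $Q/N\ge\delta$. Replace the field (\ref{field}) by
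\[
\tilde\xi_i=\omega\Bigl(\xi_i-\Pi_iQ^{-1}\sum_l\xi_l\Bigr).
\]
Its flow conserves $\Sigma$, so its divergence with respect to $\mu$ equals its divergence on the product of spheres. On $\Omega$ the latter is $\omega\dv\xi+O_\delta(1/N)$. Indeed, differentiating the factor $\Pi_i$ produces a term proportional to $\Sigma=0$. For the other terms, note that $Q^{-1}=O_\delta(1/N)$, that $\nabla_i(Q/N)=O(1/N)$, and that $\sum_i|\nabla_i\sum_l\xi_l|\le C$. Furthermore,
\[
\sum_iq_i\cdot\tilde\xi_i=\omega\sum_i(q_i-\bar q)\cdot\xi_i,\qquad
\bar q=Q^{-1}\sum_i\Pi_iq_i,
\]
and $|\bar q|\le\|\partial^*q\|/\delta$ on the support of $\omega$.

Appendix~\ref{app:b} now applies to the normalized measure $\omega\rho_Nd\mu$, with $q-\bar q$ in place of $q$. This shift does not affect Eq.~(\ref{vmean}), because $u-\partial y^N$ has zero sum. In Eq.~(\ref{vtan}) one subtracts $\Pi_iQ^{-1}\sum_l(\partial v)_l$ from $(\partial v)_i$ in order to close the ring, which multiplies the bound (\ref{ubound}) by at most $1+1/\delta$.

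The remaining weight $1-\omega$ contributes at most $C(\int_{E_\delta}\rho_Nd\mu)^{1/2}$ to the right hand side of Eq.~(\ref{vmean}) and to the average of $U_N$. Letting $N\to\infty$, then $\epsilon\to0$ and finally $\delta\to0$, and using Eq.~(\ref{bad}), we obtain Eq.~(\ref{local}).

\end{document}
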